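\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}

\newcommand{\re}{\mathbb{R}}
\newcommand{\cpx}{\mathbb{C}}
\newcommand{\lmd}{\lambda}
\newcommand{\mc}[1]{\mathcal{#1}}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Ideal}{Ideal}
\DeclareMathOperator{\Qmod}{Qmod}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{ass}[theorem]{Assumption}
\newtheorem{defi}[theorem]{Definition}
\theoremstyle{definition}
\newtheorem{exm}[theorem]{Example}
\numberwithin{equation}{section}

\begin{document}

\title[Tight Relaxations for the CDT Problem]
{Tight Relaxations of Polynomial Size for the Celis--Dennis--Tapia Problem
and Quadratic Optimization with Few Constraints}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
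The Celis--Dennis--Tapia (CDT) problem is to minimize a quadratic function
over the intersection of two ellipsoids. We show that every strictly feasible
instance has a tight semidefinite relaxation of polynomial size, whose
coefficients are read off directly from the data. For $m$ quadratic constraints
that are nonsingular, also at infinity, we show that multiplication by a Lagrange
multiplier preserves the polynomials of degree at most $2m$, modulo the optimality
conditions. For such constraints, the relaxation based on Lagrange multiplier
expressions solves the CDT problem at order $8$, for every objective and in every
dimension. For each fixed $m$ both results extend, with order $4m$,
to objectives whose linear term is generic.
\end{abstract}

\maketitle

\section{Introduction}

We study the quadratic optimization problem
\begin{equation}\label{qp}
\left\{\begin{array}{rl}
f_{\min}:=\min & f(x)=x^TAx+b^Tx\\
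s.t. & c_i(x)=0\ (i\in\mc{E}),\\
 & c_j(x)\ge 0\ (j\in\mc{I}),
\end{array}\right.
\end{equation}
where $x\in\re^n$, the sets $\mc{E},\mc{I}$ partition $\{1,\ldots,m\}$, $m\ge2$,
and each $c_i$ has degree at most two. No convexity is assumed.
The best known case is the {\it Celis--Dennis--Tapia (CDT) problem} \cite{CDT},
also called the two-trust-region subproblem:
\begin{equation}\label{cdt}
\min\ f(x)\quad s.t.\quad c_1(x):=1-x^Tx\ge0,\quad c_2(x)\ge0.
\end{equation}
In its classical form $c_2$ is concave. Here $c_2$ may be any quadratic.

A relaxation is {\it tight}, or exact, if its optimal value is $f_{\min}$.
For the ball constraint alone, the standard semidefinite relaxation is tight \cite{RW}.
It has remained open whether \eqref{cdt} has a tight semidefinite relaxation
of size polynomial in $n$. We construct one from the optimality conditions.

\subsection{Optimality conditions}

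For $\lmd=(\lmd_1,\ldots,\lmd_m)$, write
\[
\mathscr{L}_\lmd:=f-\lmd_1c_1-\cdots-\lmd_mc_m,\qquad
g_\lmd:=\nabla\mathscr{L}_\lmd .
\]
We call $(x,\lmd)$ a {\it critical pair}, and $x$ a {\it critical point},
if $g_\lmd(x)=0$ and $\lmd_ic_i(x)=0$ for all $i$. In matrix form this reads
\begin{equation}\label{kkt}
C(x)\lmd=\begin{bmatrix}\nabla f(x)\\0\end{bmatrix},\qquad
C(x):=\begin{bmatrix}\nabla c_1(x)\ \cdots\ \nabla c_m(x)\\
\diag(c_1(x),\ldots,c_m(x))\end{bmatrix}.
\end{equation}
A minimizer is a critical point if the active gradients are linearly independent
there. It is also one if all constraints are concave inequalities and some point
satisfies them strictly. This covers every classical CDT problem, except when the
feasible set is empty, a point, or a ball in an affine subspace.

Nie \cite{Nie19} proved that if $C(x)$ has rank $m$ for all $x\in\cpx^n$, then
it has a polynomial left inverse. The multipliers then have polynomial expressions
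$\lmd=p(x)$. He substituted them into \eqref{kkt}, added the resulting equations to
Lasserre's relaxations \cite{Las01}, and proved finite convergence under mild
conditions. The proof uses that $f$ has finitely many critical values.
It gives no bound on the order of convergence. These ideas are our starting point.

\subsection{Some existing work}

The standard relaxation of \eqref{cdt} can have a gap. Ai and Zhang \cite{AZ}
characterized when this happens. It has been strengthened by second-order cone
cuts \cite{BA13,YB}, Kronecker product constraints \cite{Ans}, a lifting by one
variable \cite{Bur}, and the Lorentz positive cone \cite{BA26}.
None of these is known to be tight for all instances.
Tight relaxations are known for a ball with one linear cut \cite{SZ}
and for two balls \cite{KOY,Bur}. The case of three or more balls is left open in
\cite{Bur}. A convex reformulation of the CDT problem is asked for in the survey
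\cite{Xia}, and the question is recalled in \cite{CdL}.

On the other hand, for fixed $m$, problem \eqref{qp} with an ellipsoidal constraint
can be solved to any accuracy in polynomial time \cite{Bie}. This rests on
Barvinok's method for systems of few quadratic equations \cite{Bar}; see also \cite{GP}.
For \eqref{cdt} there is a method based on two-parameter eigenvalue problems \cite{SNTI}.
These algorithms use elimination, not convex relaxation.

The algebraic result closest to ours is due to Faug\`ere, Safey El Din and
Spaenlehauer \cite{FSS}. For a linear function on the zero set of $m$ generic
quadratics, they showed that the critical equations have degree of regularity at most
$2m$, whatever $n$ is. They applied this to Gr\"obner bases.

\subsection{New contributions}

Suppose $f_{\min}$ is achieved at a critical point. We prove the following.

\begin{itemize}
\item Every CDT problem has a tight semidefinite relaxation of size polynomial in $n$
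(Theorem~\ref{thm:gen}). No genericity is assumed. The relaxation needs no
preprocessing, since its coefficients are fixed affine functions of the data.

\item If the two constraints are strongly nonsingular (Definition~\ref{def:sns}), then
the hierarchy of \cite{Nie19} is tight at order $8$, for every $f$ and every $n$
(Theorem~\ref{thm:lme}). Strong nonsingularity is generic and follows from
a simple eigenvalue test.

\item For general $m$, the same results hold for every $A$ and all $b$ outside a proper
algebraic subset of $\re^n$. For strongly nonsingular constraints the order is $4m$.
For arbitrary constraints the size is $(n+1)^{O(m^2)}$.
\end{itemize}

Tightness here refers to the optimal value, as in the definition of exactness in
\cite{Bur}. The constraints of our relaxations depend on $f$, so they do not describe
the convex hull of the lifted feasible set.

Section~\ref{sc:pre} collects the tools. Section~\ref{sc:lme} proves tightness at
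order $4m$, assuming a degree property of multiplier expressions.
Section~\ref{sc:ns} proves that property for strongly nonsingular constraints.
Section~\ref{sc:gen} treats arbitrary constraints.
Sections~\ref{sc:exm} and \ref{sc:dis} contain examples and remaining questions.

\section{Preliminaries}\label{sc:pre}

\noindent{\bf Notation.}
We write $\re[x]_k$ and $\cpx[x]_k$ for the polynomials of degree at most $k$.
For a tuple $h$, $\Ideal(h)_k$ is the span of the multiples of its entries that have
degree at most $k$. The cone $\Qmod(h)_{k}$ consists of all
$\sigma_0+\sum_j\sigma_jh_j$, where the $\sigma_j$ are sums of squares and each term
has degree at most $k$. Let $z:=(1,x_1,\ldots,x_n)^T$, indexed from $0$.
Define symmetric matrices $F,Q_i$ by
\[
f=z^TFz,\qquad 1=z^TQ_0z,\qquad c_i=z^TQ_iz\quad(1\le i\le m).
\]
In \eqref{cdt}, $Q_1$ equals $J:=\diag(1,-1,\ldots,-1)$.

We quote three known results.

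\begin{theorem}[Sturm and Zhang \cite{SZ}]\label{thm:sz}
If $Y\succeq0$, $Q$ is symmetric and $\tr(QY)\ge0$, then
$Y=\sum_ky_ky_k^T$ for nonzero real vectors with $y_k^TQy_k\ge0$.
\end{theorem}

\begin{theorem}\label{thm:alg}
Let $X\subseteq\cpx^k$, $k\ge2$, be the common zero set of real polynomials
$q_1,\ldots,q_r$ of degree at most $s$, where $s\ge3$.
\begin{itemize}
\item[(i)] {\rm(B\'ezout inequality \cite{HS})} $X$ has at most $s^k$ irreducible components.
\item[(ii)] {\rm(Koll\'ar \cite{Kol})} If a real polynomial $q$ vanishes on $X$, then
$q^j=\sum_ia_iq_i$ for some $j\ge1$ and real polynomials $a_i$ with
$\deg(a_iq_i)\le(1+\deg q)s^k$.
\end{itemize}
\end{theorem}

Let $P$ be a finite dimensional space of real polynomials. Let $\ell$ be a linear
functional, defined on all products of two elements of $P$, with $\ell(v^2)\ge0$ for
$v\in P$. This says that the moment matrix of $\ell$ is positive semidefinite.
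Put $\langle v,v'\rangle:=\ell(vv')$. By the Cauchy--Schwarz inequality, its {\it kernel} is
\[
N:=\{v\in P:\ \ell(v^2)=0\}=\{v\in P:\ \langle v,v'\rangle=0\ \text{for all }v'\in P\}.
\]
The next lemma is a form of the commuting operator argument used for flat moment
matrices and finite varieties \cite{CF,Lau}.

\begin{lemma}\label{lm:eig}
Let $V\subseteq P$ be a subspace, and let $p_1,\ldots,p_r$ be polynomials with
$p_iV\subseteq V+N$. Modulo $N$, each element of $V$ is a sum of mutually orthogonal
polynomials $e_j\in V\setminus N$ such that
\[
(p_i-\theta^{(j)}_i)\,e_j\in N\quad(1\le i\le r)
\]
for distinct vectors $\theta^{(j)}\in\re^r$.
\end{lemma}

\begin{proof}
The quotient $V/(V\cap N)$ is a Euclidean space. Since $p_iV\subseteq P$, the form
$\ell(p_ivv')$ descends to it and defines a self-adjoint operator $T_i$.
Since $p_iV\subseteq V+N$, we have $T_iv\equiv p_iv$ modulo $N$. Thus
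$\langle T_iT_kv,v'\rangle=\langle T_kv,T_iv'\rangle=\ell(p_ip_kvv')$,
so the $T_i$ commute. Decompose into their joint eigenspaces.
\end{proof}

\section{The construction of tight relaxations}\label{sc:lme}

We ask for low degree expressions of the multipliers and also of their products with
other polynomials.

\begin{ass}\label{as:L}
For each $q\in\re[x]_{2m}$ there is a matrix polynomial $L_q=[\,L_q'\ \ L_q''\,]$ with
\[
L_q(x)C(x)=q(x)I_m,\qquad
L_q'\in(\re[x]_{2m-1})^{m\times n},\quad L_q''\in(\re[x]_{2m-2})^{m\times m}.
\]
\end{ass}

Section~\ref{sc:ns} shows that this holds for generic constraints.
Fix $p\in(\re[x]_{2m})^m$ such that $\lmd=p(x)$ at every real critical pair.
Taking $q=1$ gives one choice, $p=L_1'\nabla f$. Following \cite{Nie19}, put
\[
\phi:=Cp-\begin{bmatrix}\nabla f\\0\end{bmatrix},\qquad \psi:=(p_j)_{j\in\mc{I}},
\]
and let $c_{eq}:=(c_i)_{i\in\mc{E}}$, $c_{in}:=(c_j)_{j\in\mc{I}}$.
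The relaxation of order $k$ is the following semidefinite program in a linear functional
$\ell$ on $\re[x]_{2k}$:
\begin{equation}\label{mom}
\left\{\begin{array}{rl}
f_k':=\min & \ell(f)\\
s.t. & \ell(1)=1,\quad \ell=0\ \text{on }\Ideal(c_{eq},\phi)_{2k},\\
 & \ell\ge0\ \text{on }\Qmod(c_{in},\psi)_{2k}.
\end{array}\right.
\end{equation}
Its dual has the value
\begin{equation}\label{sos}
f_k:=\sup\{\gamma:\ f-\gamma\in\Ideal(c_{eq},\phi)_{2k}+\Qmod(c_{in},\psi)_{2k}\}.
\end{equation}

\subsection{Tightness of the relaxations}

A {\it critical functional} for $\lmd\in\cpx^m$ is a linear map $h:\cpx[x]_2\to\cpx$ with
\[
h(1)=1,\qquad h(r\,g_\lmd)=0\ \ (r\in\cpx[x]_1),\qquad \lmd_ih(c_i)=0\ \ (1\le i\le m).
\]
Its {\it value} is $h(f)$ and its {\it mean} is $u:=h(x)\in\cpx^n$.
Evaluation at a critical point is an example. Since $g_\lmd$ is affine,
$g_\lmd(u)=0$, and therefore
\[
\mathscr{L}_\lmd(x)=\mathscr{L}_\lmd(u)+\tfrac12(x-u)^Tg_\lmd(x).
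\]
It follows that all critical functionals for the same $\lmd$ have the same value
$\mathscr{L}_\lmd(u)$.

\begin{ass}\label{as:mean}
Any two critical functionals with the same value have the same mean.
\end{ass}

This holds for generic $b$, by Proposition~\ref{pr:val}.
It is not needed for the CDT problem.

\begin{theorem}\label{thm:lme}
Suppose Assumption~\ref{as:L} holds and $f_{\min}$ is achieved at a critical point. If
\begin{itemize}
\item[i)] the problem is the CDT problem \eqref{cdt}, {\bf or}
\item[ii)] Assumption~\ref{as:mean} holds,
\end{itemize}
then $f_k'=f_{\min}$ for all $k\ge4m$. In case i), $f_k=f_k'=f_{\min}$ for all $k\ge8$.
\end{theorem}

The plan is to split a feasible $\ell$ into pieces on which the multipliers are
constant, and to round each piece to a feasible point.
Call a linear functional $\ell$ on $\re[x]_3$ {\it admissible} for $\lmd\in\re^m$ if
\begin{gather}
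\ell(1)=1,\quad \ell(zz^T)\succeq0,\quad \ell(c_{eq})=0,\quad \ell(c_{in})\ge0,\label{adm1}\\
\ell(r\,g_\lmd)=0\ \ (r\in\re[x]_2),\qquad
\lmd_i\ell(r\,c_i)=0\ \ (r\in\re[x]_1,\ 1\le i\le m).\label{adm2}
\end{gather}

\begin{lemma}\label{lm:round}
Suppose i) or ii) holds. If $\ell$ is admissible for some $\lmd$, then $\ell(f)=f(u)$
for a feasible point $u$ of \eqref{qp}.
\end{lemma}

\begin{proof}
{\bf Case I:} the problem is \eqref{cdt}. Apply Theorem~\ref{thm:sz} to $\ell(zz^T)$ and $J$.
A nonzero $y$ with $y^TJy\ge0$ is a multiple of $(1,u)$ with $\|u\|\le1$.
So there are points $u_k$ in the unit ball and weights $\omega_k>0$ with
\[
\ell(q)=\sum\nolimits_k\omega_kq(u_k)\qquad(q\in\re[x]_2).
\]
Since $\ell(g_\lmd^Tg_\lmd)=0$, every $u_k$ lies in the affine space
$\Lambda:=\{g_\lmd=0\}$. On $\Lambda$ the function $\mathscr{L}_\lmd$ is constant, equal to
$\ell(\mathscr{L}_\lmd)=\ell(f)$. It therefore suffices to find a feasible $u\in\Lambda$
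with $\lmd_1c_1(u)=\lmd_2c_2(u)=0$.

Let $S$ be the intersection of $\Lambda$ with the unit ball if $\lmd_1=0$, and with the
unit sphere if $\lmd_1\neq0$. Since $\lmd_1\ell(c_1)=0$, all $u_k$ lie in $S$.
If $\lmd_2=0$, take a $u_k$ with $c_2(u_k)\ge0$; one exists as $\ell(c_2)\ge0$.
Now let $\lmd_2\ne0$, so that $\sum_k\omega_kc_2(u_k)=0$.
If $S$ is connected, then $c_2$ has a zero on $S$, as required.
Otherwise $\lmd_1\ne0$ and $\Lambda$ is a line. Choose $\kappa\in\re$ and $r\in\re[x]_1$
such that $c_2-\kappa c_1-r$ vanishes on $\Lambda$. This polynomial is a combination of the
entries of $g_\lmd$ with coefficients in $\re[x]_1$. Multiplying it by $r$ and using
\eqref{adm2} gives $\ell(r^2)=0$. Hence $r(u_1)=0$ and $c_2(u_1)=0$, and we take $u=u_1$.

\smallskip\noindent
{\bf Case II:} Assumption~\ref{as:mean} holds. Let $u:=\ell(x)$. By \eqref{adm2}, both
$q\mapsto\ell(q)$ and $q\mapsto\ell((1+x_i-u_i)q)$ are critical functionals for $\lmd$.
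They have the same value, hence the same mean. This gives $\ell((x_i-u_i)^2)=0$ for each $i$.
Since $\ell(zz^T)\succeq0$, it follows that $\ell$ is evaluation at $u$ on $\re[x]_2$.
By \eqref{adm1}, $u$ is feasible.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:lme}]
The assumption forces $C(x)$ to have rank $m$ everywhere, so the active gradients at
a minimizer are independent. Its multipliers are thus unique and satisfy $\lmd_j\ge0$ for
$j\in\mc{I}$. Evaluation at the minimizer is feasible for \eqref{mom}, so $f_k'\le f_{\min}$.

Let $k\ge4m$ and let $\ell$ be feasible for \eqref{mom}. Take $P=\re[x]_{4m}$ and
$V=\re[x]_{2m}$. Then $\Ideal(\phi)_{4m}\subseteq N$. For $q\in V$,
\begin{equation}\label{key}
q\,p=L_q'\nabla f+L_q\phi .
\end{equation}
The entries of $L_q'\nabla f$ lie in $V$. The first $n$ entries of $\phi$ have degree at
most $2m+1$ and the others at most $2m+2$, so the entries of $L_q\phi$ lie in
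$\Ideal(\phi)_{4m}$. Thus $p_iV\subseteq V+N$. By Lemma~\ref{lm:eig},
\[
1-\sum\nolimits_je_j\in N,\qquad (p_i-\lmd^{(j)}_i)e_j\in N,
\]
with $e_j\in V\setminus N$ and distinct $\lmd^{(j)}\in\re^m$. Define
\[
\omega_j:=\ell(e_j^2)>0,\qquad \ell_j(q):=\ell(q\,e_j^2)/\omega_j .
\]
Let $q\in V$. Since $qe_j\in P$ for all $j$, we have
\begin{equation}\label{cross}
\lmd^{(j)}_i\ell(qe_je_l)=\ell(p_iqe_je_l)=\lmd^{(l)}_i\ell(qe_je_l).
\end{equation}
So $\ell(qe_je_l)=0$ for $j\ne l$. Moreover, $1-\sum e_j$ is orthogonal to $q(1+\sum e_j)$.
Therefore
\begin{equation}\label{split}
\ell(q)=\sum\nolimits_j\omega_j\ell_j(q)\quad(q\in V),\qquad \sum\nolimits_j\omega_j=1.
\end{equation}

We check that $\ell_j$ is admissible for $\lmd^{(j)}$. The constraints of \eqref{mom} give
\eqref{adm1}. Next, $\ell_j$ vanishes on $\Ideal(\phi)_{4m}$, and by \eqref{cross} it
vanishes on $(p_i-\lmd_i^{(j)})V$. In the identity
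\[
C\lmd^{(j)}-\begin{bmatrix}\nabla f\\0\end{bmatrix}=\phi-C\,(p-\lmd^{(j)}),
\]
multiply the first $n$ rows by $r\in\re[x]_2$ and the others by $r\in\re[x]_1$.
Since $2m\ge3$, $\ell_j$ vanishes on the resulting right hand sides. This is \eqref{adm2}.
Lemma~\ref{lm:round} gives $\ell_j(f)\ge f_{\min}$, and \eqref{split} gives
$\ell(f)\ge f_{\min}$. So $f_k'=f_{\min}$.

It remains to show $f_k=f_k'$ in case i). Weak duality gives $f_k\le f_k'$.
Since $1-x_i^2\in\Qmod(c_1)_2$, induction gives $1-x^{2\alpha}\in\Qmod(c_1)_{2k}$
for $|\alpha|\le k$. The identity
\[
2\pm2x^{\alpha+\beta}=(x^\alpha\pm x^\beta)^2+(1-x^{2\alpha})+(1-x^{2\beta})
\]
then shows that $1$ is an interior point of the cone in \eqref{sos}.
If $f-\gamma$ is not in that cone, a separating functional can thus be scaled so that
$\ell(1)=1$. It is feasible for \eqref{mom} and has $\ell(f)\le\gamma$. Hence $f_k\ge f_k'$.
\end{proof}

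\subsection{Extracting minimizers}

If $\ell$ is optimal, then \eqref{split} forces $\ell_j(f)=f_{\min}$ for every $j$.
The $e_j$ are found by diagonalizing commuting symmetric matrices, and the proof of
Lemma~\ref{lm:round} turns any $\ell_j$ into a minimizer. No rank condition is needed.
In case i) the set of minimizers may be infinite.

\section{Nonsingular constraints}\label{sc:ns}

Let $\tilde c_i(y):=y^TQ_iy$, where $y=(x_0,x)$, and put
\[
\widetilde C(y):=\begin{bmatrix}\nabla_x\tilde c_1(y)\ \cdots\ \nabla_x\tilde c_m(y)\\
\diag(\tilde c_1(y),\ldots,\tilde c_m(y))\end{bmatrix}.
\]

\begin{defi}\label{def:sns}
The tuple $c=(c_1,\ldots,c_m)$ is strongly nonsingular if $\rank\widetilde C(y)=m$ for
every nonzero $y\in\cpx^{n+1}$.
\end{defi}

For $x_0=1$ this is nonsingularity in the sense of \cite{Nie19}. It makes every
minimizer a critical point. The extra condition at $x_0=0$ controls the degrees.

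\begin{prop}\label{pr:deg}
If $c$ is strongly nonsingular, then Assumption~\ref{as:L} holds.
\end{prop}

\begin{proof}
Let $S:=\re[x_0,x]$. The matrix $\widetilde C^T$ defines a map of graded modules
\[
G_1:=S(-1)^n\oplus S(-2)^m\longrightarrow G_0:=S^m .
\]
Its maximal minors have no common complex zero except the origin. So its cokernel $K$ has
finite length, and the ideal of maximal minors has depth $n+1=\rank G_1-\rank G_0+1$.
Under this depth condition the Buchsbaum--Rim complex
\[
0\to D_{n-1}(G_0^*)\otimes{\textstyle\bigwedge^{n+m}}G_1\to\cdots\to
D_0(G_0^*)\otimes{\textstyle\bigwedge^{m+1}}G_1\to G_1\to G_0
\]
is a graded free resolution of $K$ \cite[Theorem~A2.10]{Eis}. Here $D_j$ is the $j$th
divided power. The last module is in homological degree $n+1$ and is generated in degree
$n+2m$. Hence $\mathrm{Tor}^S_{n+1}(K,\re)$ is concentrated in degree $n+2m$.
The Koszul complex of $x_0,\ldots,x_n$ identifies this module with the socle of $K$,
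with degrees raised by $n+1$. So the socle lies in degree $2m-1$.
The top graded piece of $K$ is in the socle, and thus $K_{2m}=0$.

Consequently, for each form $\tilde q$ of degree $2m$, every row of $\tilde qI_m$ is a
combination of the rows of $\widetilde C$. The coefficients are forms of degree $2m-1$ for
the first $n$ rows and $2m-2$ for the others. Now set $x_0=1$.
\end{proof}

\begin{prop}\label{pr:test}
(i) The strongly nonsingular tuples contain a nonempty Zariski open subset of $(\re[x]_2)^m$.

\noindent
(ii) In \eqref{cdt}, let $B$ be the symmetric matrix of the quadratic part of $c_2$. If all
eigenvalues of $B$ and of $JQ_2$ are simple and nonzero, then $(c_1,c_2)$ is strongly
nonsingular.
\end{prop}

\begin{proof}
(i) By Bertini's theorem, for generic forms, those that vanish at a given nonzero point have
independent gradients there. Apply this to the $\tilde c_i$ and to their restrictions to
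$x_0=0$. The restrictions give the rank condition when $x_0=0$. When $x_0\ne0$, Euler's
identity shows that a relation among the vectors $\nabla_x\tilde c_i(y)$ with
$\tilde c_i(y)=0$ is also a relation among the full gradients.

(ii) Suppose $\widetilde C(y)\lmd=0$ with $y\ne0$ and $\lmd\ne0$. If $\lmd_2=0$, then $x=0$
and $x_0^2=x^Tx=0$, which is impossible. So we may take $\lmd=(-\kappa,1)$. The last $n$
entries of $(Q_2-\kappa J)y$ vanish, and $\kappa\,y^TJy=y^TQ_2y=0$.

If $x_0=0$, then $Bx=-\kappa x$, so $\kappa\ne0$ and $x^Tx=0$. But $x$ is a nonzero multiple
of a real vector, a contradiction. If $x_0\ne0$, then $y^T(Q_2-\kappa J)y=0$ gives
$JQ_2y=\kappa y$. So $\kappa\ne0$ and $y^TJy=0$. But $y^TJ$ and $y$ are left and right
eigenvectors for a simple eigenvalue, so their product is nonzero.
\end{proof}

\section{General constraints}\label{sc:gen}

For arbitrary constraints, $C(x)$ need not have a left inverse, and there can be a continuum
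of multipliers. We now keep the multipliers as variables. There are few of them, so they can
be given a high degree while the degree in $x$ stays fixed.

Let $w:=(\lmd_0,\lmd_1,\ldots,\lmd_m)$ and $M(w):=F-\sum_{i=0}^m\lmd_iQ_i$.
The last $n$ entries of $M(w)z$ are $\frac12g_\lmd$, and
\begin{equation}\label{euler}
f-\lmd_0=z^TM(w)z+\lmd_1c_1+\cdots+\lmd_mc_m .
\end{equation}
So $(x,\lmd)$ is a critical pair with $f(x)=\lmd_0$ exactly when
$M(w)z=0$ and $\lmd_ic_i(x)=0$ for $1\le i\le m$.

Let $P_{a,D}$ be the space of real polynomials of degree at most $a$ in $x$ and at most $D$
in $w$. Our relaxation is the following semidefinite program in a linear functional $\ell$
on $P_{6,2D}$:
\begin{equation}\label{big}
\left\{\begin{array}{rll}
\hat f_D:=\min & \ell(f)\\
s.t. & \ell(1)=1,\quad \ell(v^2)\ge0 & (v\in P_{3,D}),\\
 & \ell(v^2c_{eq})=0,\quad \ell(v^2c_{in})\ge0 & (v\in P_{0,D}),\\
 & \ell(v\,M(w)z)=0 & (v\in P_{5,2D-1}),\\
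 & \ell(v\,\lmd_ic_i)=0 & (v\in P_{4,2D-1},\ 1\le i\le m).
\end{array}\right.
\end{equation}
Throughout this section,
\[
s:=\dim\re[x]_3=\binom{n+3}{3}\ge4,\qquad d:=s^{m+2}.
\]

\begin{theorem}\label{thm:gen}
Suppose $f_{\min}$ is achieved at a critical point. If
\begin{itemize}
\item[i)] the problem is the CDT problem \eqref{cdt}, {\bf or}
\item[ii)] Assumption~\ref{as:mean} holds,
\end{itemize}
then $\hat f_D=f_{\min}$ for all $D\ge s^{2m+4}$.
\end{theorem}

\noindent{\it Remark:} The moment matrix in \eqref{big} has $s\binom{D+m+1}{m+1}$ rows.
For $D=s^{2m+4}$ the program has size $(n+1)^{O(m^2)}$, which is polynomial for fixed $m$.

\smallskip
The proof first shows that, under a feasible $\ell$, the variable $\lmd_0$ takes finitely
many values. It then rules out the values below $f_{\min}$.

\subsection{Critical values}

For $w\in\cpx^{m+1}$ and $a\in\{2,3\}$, let $U_a(w)\subseteq\cpx[x]_a$ be the span of
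\begin{equation}\label{gens}
x^\alpha\,(M(w)z)_k\ \ (|\alpha|\le a-1,\ 0\le k\le n),\qquad
x^\alpha\lmd_ic_i\ \ (|\alpha|\le a-2,\ 1\le i\le m).
\end{equation}
Let $R_a(w)$ be the matrix whose columns are the coefficient vectors of these polynomials.
It has at most $s$ rows, and its entries are affine in $w$.

A linear functional $h$ on $\cpx[x]_2$ corresponds to the symmetric matrix $Y=h(zz^T)$.
It is critical for $\lmd$ with value $\lmd_0$ if and only if
\begin{equation}\label{Y}
M(w)Y=0,\qquad Y_{00}=1,\qquad \lmd_i\tr(Q_iY)=0\quad(1\le i\le m).
\end{equation}
Indeed, if $h$ is critical, then rows $1,\ldots,n$ of $MY$ vanish, and $\tr(MY)=0$ by
\eqref{euler}. So the first column $y=(1,u)$ of $Y$ satisfies $My=0$. Then $y^TMY=0$, and
row $0$ of $MY$ vanishes too. The converse follows from \eqref{euler}.

Equations \eqref{Y} say that $h(1)=1$ and that $h$ annihilates $U_2(w)$. They are solvable
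exactly when $w$ lies in
\[
\Omega:=\{w\in\cpx^{m+1}:\ 1\notin U_2(w)\}.
\]
Let $\Theta:=\{\lmd_0:\ w\in\Omega\}$ be the set of values of critical functionals.
Part (i) below extends the finiteness of critical values used in \cite{DNP,Nie19}.

\begin{prop}\label{pr:val}
(i) The set $\Theta$ has at most $d$ elements.

\noindent
(ii) For any $c$ and $A$, Assumption~\ref{as:mean} holds for all $b$ outside a proper
algebraic subset of $\re^n$.
\end{prop}

\begin{proof}
Let $\mc{Z}$ be the complex variety of all $(b,w,Y)$ satisfying \eqref{Y}, and consider a
holomorphic arc in $\mc{Z}$. Differentiating $MY=0$ and multiplying by $Y$ on the left gives
$Y\dot MY=0$. At any point of the arc, choose $G$ with $YGY=Y$. Then
$\tr(\dot MY)=\tr(GY\dot MY)=0$. For each $i\ge1$, one of $\lmd_i$ and $\tr(Q_iY)$ vanishes
along the whole arc, so $\dot\lmd_i\tr(Q_iY)=0$. Thus $\tr(\dot MY)=0$ reduces to
\begin{equation}\label{env}
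\dot\lmd_0=u^T\dot b,\qquad u=(Y_{10},\ldots,Y_{n0})^T .
\end{equation}

(i) Fix $b$. The fiber of $\mc{Z}$ over $b$ is a finite union of connected complex manifolds.
By \eqref{env}, $\lmd_0$ is constant on each, so $\Theta$ is finite. To count it, let
\[
X_r:=\{w:\ \rank R_2(w)\le r\},\qquad
\Omega_r:=\{w\in X_r:\ \rank[\,R_2(w)\ \ \mathbf{1}\,]>r\},
\]
where $\mathbf{1}$ is the coefficient vector of the polynomial $1$.
Then $\Omega=\Omega_0\cup\cdots\cup\Omega_{s-1}$, and $\Omega_r$ is Zariski open in $X_r$.
If a component of $X_r$ meets $\Omega_r$, then $\lmd_0$ takes finitely many values on a dense
subset of it, and so is constant on it. By Theorem~\ref{thm:alg}(i), $X_r$ has at most
$s^{m+1}$ components. Hence $|\Theta|\le s^{m+2}$.

(ii) The finiteness in (i) holds for complex $b$ as well. So the image of $\mc{Z}$ in the
$(b,\lmd_0)$-space has dimension at most $n$, and a nonzero squarefree polynomial
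$\Delta(b,\lmd_0)$ vanishes on it. Partition $\mc{Z}$ into finitely many smooth locally closed
subvarieties. For $b$ outside a proper algebraic subset of $\cpx^n$, the polynomial
$\Delta(b,\cdot)$ is nonzero with simple roots. By generic smoothness, after enlarging this
subset, the projection of each piece to the $b$-space is a submersion at all its points over $b$.
Through any point of $\mc{Z}$ over such a $b$ there are then arcs with arbitrary $\dot b$.
Differentiating $\Delta=0$ and using \eqref{env} gives
\[
u=-\nabla_b\Delta(b,\lmd_0)\big/\partial_{\lmd_0}\Delta(b,\lmd_0).
\]
So the value determines the mean. Finally, a proper algebraic subset of $\cpx^n$ meets
$\re^n$ in a proper algebraic subset.
\end{proof}

\subsection{A substitute for the left inverse}

From now on, $D\ge s^{2m+4}$, $\ell$ is feasible for \eqref{big}, $P=P_{3,D}$, and $N$ is the
kernel. Call a polynomial {\it short} if its degree in $w$ is at most $D/2$.
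By the constraints of \eqref{big}, the short multiples of the polynomials \eqref{gens}
by elements of $\re[w]$ lie in $N$. We also use the following rules, for $r\in\re[w]$ and
$v\in P$.
\begin{itemize}
\item[(K1)] If $v\in N$ and $rv$ is short, then $rv\in N$.
Indeed, $\langle rv,rv\rangle=\langle v,r^2v\rangle$.
\item[(K2)] If $r^jv\in N$ for some $j\ge1$, then $rv\in N$.
Indeed, for $j\ge2$ we have $\langle r^{j-1}v,r^{j-1}v\rangle=\langle r^jv,r^{j-2}v\rangle$.
\item[(K3)] If $r\in N$, then $rx_i\in N$ and $rx_ix_j\in N$.
Indeed, their squared norms are $\langle r,rx_i^2\rangle$ and $\langle rx_i,rx_ix_j^2\rangle$.
\end{itemize}

The left inverse theorem of \cite{Nie19} turns pointwise solvability of a linear system into
polynomial solvability, provided the matrix has full rank everywhere. The next lemma shows
that, modulo $N$, no rank condition is needed. It is an effective relative of
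Cimpri\v{c}'s Nullstellensatz for semiprime submodules \cite{Cim}.

\begin{lemma}\label{lm:point}
If $v\in P_{3,d}$ and $v(\cdot,w)\in U_3(w)$ for all $w\in\cpx^{m+1}$, then $v\in N$.
\end{lemma}

\begin{proof}
Identify $v$ with its coefficient vector in $\re[w]^s$, and write $R:=R_3$.
By hypothesis, $[\,R\ \ v\,]$ and $R$ have the same rank at every $w$.
We show by downward induction on $r$ that
\begin{equation}\label{ind}
qv\in N\quad\text{for every $r\times r$ minor $q$ of $R$}.
\end{equation}
For $r=s+1$ there are no such minors. For $r=0$ the only minor is $1$, and \eqref{ind} is
the lemma. Assume \eqref{ind} for $r+1$.

Let $q'$ be a minor of $[\,R\ \ v\,]$ of size $r+1$. It has degree at most $s+d$. It vanishes
wherever all minors $q_i$ of $R$ of size $r+1$ vanish. By Theorem~\ref{thm:alg}(ii),
$(q')^j=\sum a_iq_i$, where each $a_iq_iv$ has degree in $w$ at most
\[
(1+s+d)s^{m+1}+d\le2s^{2m+3}\le D/2 .
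\]
The induction hypothesis and (K1) give $(q')^jv\in N$. By (K2), $q'v\in N$.

Now let $q$ be an $r\times r$ minor of $R$. Border its submatrix by the column $v$ and by the
row of the monomial $x^\alpha$. The bordered determinant $q'_\alpha$ is zero or, up to sign,
a minor of $[\,R\ \ v\,]$ of size $r+1$. Expand it along the added row. The cofactors do not
depend on $\alpha$, so
\[
qv=Ra+\sum\nolimits_{|\alpha|\le3}q'_\alpha x^\alpha
\]
for a vector $a$ of polynomials in $w$ of degree at most $s+d$.
Since $Ra\in N$ and $q'_\alpha v\in N$,
\[
\langle qv,qv\rangle=\langle Ra,qv\rangle+
\sum\nolimits_\alpha\langle q'_\alpha v,\,qx^\alpha\rangle=0 .\qedhere
\]
\end{proof}

\subsection{The pencil of the CDT problem}

In this subsection the problem is \eqref{cdt}. Write $\mu:=\lmd_1$ and $\tau:=\lmd_2$, and fix
a real number $\gamma<f_{\min}$. Then
\[
M(\gamma,\mu,\tau)=J\,(T(\tau)-\mu I),\qquad T(\tau):=J(F-\gamma Q_0-\tau Q_2).
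\]
For real $\tau$, the matrix $T(\tau)$ is self-adjoint for the Hermitian form
$[y,y']:=y^*Jy'$, which has signature $(1,n)$. Recall that its generalized eigenspaces for
$\mu$ and $\mu'$ are then orthogonal unless $\mu'=\bar\mu$ \cite{GLR}.
Let $W(\tau)\subseteq\cpx^{n+1}$ be the sum of the generalized eigenspaces for the eigenvalues
that are zero or multiple. These eigenvalues are the multiple roots of
\[
\chi(\mu,\tau):=\mu\det(\mu I-T(\tau)).
\]
This polynomial is monic in $\mu$ and has total degree $n+2$. Let $\delta(\tau)$ be the
discriminant, with respect to $\mu$, of its squarefree part. Then $\delta\ne0$ and
$\deg\delta\le(n+2)^2$.

\begin{lemma}\label{lm:neg}
If $\tau\in\re$ and $\delta(\tau)\ne0$, then $[y,y]<0$ for all nonzero $y\in W(\tau)$.
\end{lemma}

\begin{proof}
Suppose this fails at $\tau_0$. The space $W(\tau_0)$ is orthogonal to the remaining
eigenspaces, so the form is nondegenerate on it. Hence it contains a vector with $[y,y]>0$.
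Near $\tau_0$ the roots of $\chi$ keep their multiplicities, so $W(\tau)$ varies continuously.
Thus $W(\tau)$ contains such a vector for all $\tau$ in an interval. Fix one of these $\tau$.

Some eigenvector $y\in W(\tau)$ has $[y,y]\ge0$. Otherwise, by repeatedly splitting off an
eigenvector and passing to its orthogonal complement, we would find the form negative
definite on $W(\tau)$. Let $\mu$ be the eigenvalue of $y$. If $\mu$ were not real, its
generalized eigenspace would be totally isotropic, hence one dimensional. This contradicts the
definition of $W(\tau)$. So $\mu$ is real, and by passing to its real or imaginary part we may
take $y$ real. If $\mu\ne0$ and $[y,y]>0$, then $\mu$ is a multiple eigenvalue, so it has a real
eigenvector $y'$ in the negative definite space $y^\perp$. In that case replace $y$ by a nonzero
isotropic real combination of $y$ and $y'$. After scaling, $y=(1,u)$ with $u\in\re^n$ and
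\begin{equation}\label{trs}
M(\gamma,\mu,\tau)y=0,\qquad c_1(u)\ge0,\qquad \mu\,c_1(u)=0 .
\end{equation}

So the semialgebraic system \eqref{trs} is solvable for all $\tau$ in an interval. On a smaller
interval it has a differentiable solution $(\mu(\tau),u(\tau))$ \cite{BCR}. Differentiating
$My=0$ and multiplying by $y^T$ gives $\dot\mu\,c_1(u)+c_2(u)=0$. Where $c_1(u)\ne0$, the
function $\mu$ vanishes locally. Hence $\dot\mu\,c_1(u)=0$ and $c_2(u)=0$.
Thus $u$ is feasible, and $f(u)=\gamma$ by \eqref{euler}. This contradicts $\gamma<f_{\min}$.
\end{proof}

\begin{lemma}\label{lm:tau}
If $e\in\re[\lmd_0]_d$ and $(\lmd_0-\gamma)e\in N$, then $\delta(\tau)e\in N$.
\end{lemma}

\begin{proof}
Let $P':=P_{3,D-1}$. The symmetric form $\ell(\tau vv')$ descends to the Euclidean space
$P'/(P'\cap N)$. Choose an orthonormal basis $v_k$ that diagonalizes it, with diagonal entries
$\tau_k\in\re$. Put $h_k:=\langle\cdot,v_k\rangle$. Then $h_k$ vanishes on $N$, and for
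$v,v'\in P'$,
\begin{equation}\label{quad}
h_k(\tau v)=\tau_kh_k(v),\qquad \langle v,v'\rangle=\sum\nolimits_kh_k(v)h_k(v').
\end{equation}

Fix $k$. Let $T:=T(\tau_k)$ and $Z_j:=h_k(e\mu^jzz^T)$ for $0\le j\le n+1$.
The entries of $e\mu^jM(w)zz^T$ lie in $N$. So do those of $(\lmd_0-\gamma)e\mu^jzz^T$, by (K1)
and (K3). Also $e\mu^jc_1\in N$ for $j\ge1$. Applying $h_k$ gives
\[
Z_j=T^jZ_0,\qquad \tr(JZ_j)=0\qquad(1\le j\le n+1).
\]
The matrices $Z_0$, $TZ_0$ and $JT$ are symmetric, so $X:=Z_0J$ commutes with $T$.
By the Cayley--Hamilton theorem, $\tr(T^jX)=0$ for all $j\ge1$.
Let $\Pi$ be the spectral projection for a simple nonzero eigenvalue of $T$. It has rank one
and is a polynomial in $T$ without constant term. Hence
$\Pi X=\Pi X\Pi=\tr(\Pi X)\,\Pi=0$. So the columns of $Z_0$ lie in $W(\tau_k)$.
In particular this holds for the first column, $y_k:=h_k(ez)$.

By the constraints of \eqref{big} and by \eqref{quad},
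\[
0\le\ell\big((\delta e)^2c_1\big)=\sum\nolimits_k\delta(\tau_k)^2\,[y_k,y_k].
\]
Lemma~\ref{lm:neg} now forces $\delta(\tau_k)y_k=0$ for every $k$. The first entry of this vector
is $h_k(\delta e)$. So $\langle\delta e,\delta e\rangle=0$ by \eqref{quad}.
\end{proof}

\subsection{Tightness of the relaxation}

\begin{proof}[Proof of Theorem~\ref{thm:gen}]
Let $(u,\lmd)$ be a real critical pair with $u$ a minimizer. Evaluation at $x=u$,
$w=(f_{\min},\lmd)$ is feasible for \eqref{big}, so $\hat f_D\le f_{\min}$.

Conversely, let $\ell$ be feasible. All polynomials to which we apply (K1) below have degree at
most $2d$ in $w$, so they are short. The set $\Theta$ is closed under conjugation, so
$\pi(\lmd_0):=\prod_{\theta\in\Theta}(\lmd_0-\theta)$ is real. Its degree is at most $d$, by
Proposition~\ref{pr:val}. For each $w$, either $\pi(\lmd_0)=0$ or $1\in U_2(w)$.
Hence $\pi\in N$ by Lemma~\ref{lm:point}. Apply Lemma~\ref{lm:eig} to multiplication by $\lmd_0$ on
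the polynomials in $\lmd_0$ of degree less than $\deg\pi$. It writes $1$, modulo $N$, as a sum of
orthogonal polynomials $e_j\notin N$ with $(\lmd_0-\gamma_j)e_j\in N$ and $\gamma_j\in\re$.
By \eqref{euler},
\[
\ell(f)=\ell(\lmd_0)=\sum\nolimits_j\gamma_j\,\ell(e_j^2),\qquad\sum\nolimits_j\ell(e_j^2)=1 .
\]
Fix $j$, and write $e:=e_j$ and $\gamma:=\gamma_j$. It suffices to show $\gamma\ge f_{\min}$.

\smallskip\noindent
{\bf Case I:} the problem is \eqref{cdt}. Suppose $\gamma<f_{\min}$.
By Lemma~\ref{lm:tau}, $\delta(\tau)e\in N$. Since $e\notin N$, $\delta$ is not constant.
Apply Lemma~\ref{lm:eig} to multiplication by $\tau$ on $e\cdot\re[\tau]_{\deg\delta-1}$.
It gives a multiple $e'\notin N$ of $e$ and a number $\tau^*\in\re$ with $(\tau-\tau^*)e'\in N$.

Next, $\det M(w)$ is the first entry of $\mathrm{adj}(M(w))M(w)z$, so $e'\det M(w)\in N$.
By (K1), also $e'\det M(\gamma,\mu,\tau^*)\in N$. This determinant has degree $n+1$ in $\mu$.
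Apply Lemma~\ref{lm:eig} to multiplication by $\mu$ on $e'\cdot\re[\mu]_n$, and use (K1) again.
We obtain $e''\in\re[w]\setminus N$ and a real point $w^*=(\gamma,\mu^*,\tau^*)$ such that all
entries of $(w-w^*)e''$ lie in $N$. Define
\[
\ell^*(q):=\ell\big(q\,(e'')^2\big)\big/\ell\big((e'')^2\big)\qquad(q\in\re[x]_3).
\]
It satisfies \eqref{adm1}. Let $\rho(x,w)$ be one of the polynomials \eqref{gens} with $a=3$.
Write $\rho(x,w)=\rho(x,w^*)+\sum_i(w_i-w_i^*)\rho_i(x)$, where $\rho_i\in\re[x]_3$. Then
\[
\ell\big(\rho(x,w^*)(e'')^2\big)=\langle\rho e'',e''\rangle-
\sum\nolimits_i\langle(w_i-w_i^*)e'',\,\rho_ie''\rangle=0 .
\]
So $\ell^*$ is admissible for $(\mu^*,\tau^*)$, and $\ell^*(f)=\gamma$ by \eqref{euler}.
Lemma~\ref{lm:round} gives a feasible point with value $\gamma<f_{\min}$, a contradiction.

\smallskip\noindent
{\bf Case II:} Assumption~\ref{as:mean} holds. Each $\theta\in\Theta$ determines a mean, and
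conjugate values have conjugate means. So there is $\xi\in(\re[\lmd_0]_d)^n$ such that
$\xi(\theta)$ is that mean for each $\theta\in\Theta$. We claim that
\[
x_i-\xi_i(\lmd_0)\in U_3(w)\qquad\text{for all }w\in\cpx^{m+1}.
\]
If $w\notin\Omega$, then $1\in U_2(w)$, so $U_3(w)$ contains $\cpx[x]_1$.
If $w\in\Omega$, the annihilator of $U_2(w)$ is spanned by its elements with $h(1)=1$.
These are critical functionals with mean $\xi(\lmd_0)$, so they vanish on $x_i-\xi_i(\lmd_0)$.
This proves the claim.

By Lemma~\ref{lm:point}, $x_i-\xi_i(\lmd_0)\in N$. Let $u:=\xi(\gamma)\in\re^n$.
By (K1), $(x_i-u_i)e\in N$ for all $i$. Hence $\ell(qe^2)=q(u)\ell(e^2)$ for all $q\in\re[x]_2$.
Taking $q=c_i$ shows that $u$ is feasible. Taking $q=f$ and using \eqref{euler} shows that
$f(u)=\gamma$. So $\gamma\ge f_{\min}$.
\end{proof}

\section{Examples}\label{sc:exm}

The examples illustrate the hypotheses. No numerical experiments are reported.

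\begin{exm}
Consider \eqref{cdt} with $c_2=a_0-\sum_{i=1}^na_ix_i^2$, where $a_0,\ldots,a_n$ are distinct
and nonzero. Proposition~\ref{pr:test}(ii) applies. Put
$r_i:=-\frac12x_i\,\partial f/\partial x_i$ and $r_0:=r_1+\cdots+r_n$. At a critical pair,
$r_i=x_i^2(\lmd_1+a_i\lmd_2)$ and $r_0=\lmd_1+a_0\lmd_2$. This gives the quartic expressions
\[
p_2=\frac1{a_0}\sum_{i=1}^n\frac{a_i\,(r_i-x_i^2r_0)}{a_i-a_0},\qquad p_1=r_0-a_0p_2 .
\]
With them, $f_8=f_8'=f_{\min}$ for every quadratic $f$ and every $n$. One instance, from
\cite{BA13}, is
\[
f=-4x_1^2+2x_1x_2-2x_2^2+x_1+x_2,\qquad c_2=2-3x_1^2-x_2^2 .
\]
It has $f_{\min}=-4$, while the standard relaxation has the value $-4.25$.
\end{exm}

\begin{exm}
Consider \eqref{cdt} with $f=x_1(x_2+2)$ and $c_2=x_1$. Every point of the ball with $x_1=0$ is a
minimizer, with multipliers $\lmd=(0,x_2+2)$. On this set the powers of $\lmd_2$ are linearly
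independent, so they cannot all be expressed in a fixed degree. Assumption~\ref{as:L} fails, and
so does Assumption~\ref{as:mean}. Theorem~\ref{thm:gen} i) still applies.
\end{exm}

\begin{exm}
Let the feasible set be the intersection of $m$ balls with a common interior point, as in
\cite{Bur}. Every minimizer is a critical point. By Theorem~\ref{thm:gen} and
Proposition~\ref{pr:val}, for each fixed $m$ and each $A$, the relaxation \eqref{big} is tight at
polynomial size for all $b$ outside a proper algebraic set.
\end{exm}

\section{Discussions}\label{sc:dis}

\subsection{Three or more constraints}

Outside the CDT problem, our results need Assumption~\ref{as:mean}. If the feasible set lies in the
unit ball, replacing $b$ by a generic $b'$ changes $f_{\min}$ by at most $\|b-b'\|$, and the size
of the relaxation does not depend on this accuracy. We do not know whether the relaxations are tight
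for the exceptional $b$. Case I of Lemma~\ref{lm:round} and Lemma~\ref{lm:neg} both use that there
is only one constraint besides the ball.

\subsection{The size of the relaxations}

For the CDT problem, the moment matrix of \eqref{mom} at order $8$ has $\binom{n+8}{8}$ rows.
The bound for \eqref{big} is much larger and is of theoretical interest only. We have not tried to
optimize either bound. Finding the smallest order at which \eqref{mom} is tight for all strongly
nonsingular CDT problems would be useful for computation.

\end{document}
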